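\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Secrecy under a Strict Delay Constraint:\\ The Exact Limits with Public Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limits of secure communication when each packet must be decoded in the block in which it arrives and the terminals may talk publicly between blocks. The result holds for every broadcast channel with independent noises, every finite deadline, and any number of mutually distrustful users. Given packet sizes and loss probabilities are achievable if and only if some ordinary one-block code, with no secrecy constraint, attains them while generating as much key as it leaks. We then solve this condition for the flat fading channel in two scenarios. In the first, there is one user and the transmitter channel state information (CSI) is arbitrary, possibly absent. We obtain the delay limited secrecy capacity at every signal-to-noise ratio (SNR) and outage probability, and show that a codeword plus artificial noise is optimal. In the second, there are $K$ users whose gains are known to the transmitter. We obtain the zero-outage secrecy capacity region both with and without public discussion.
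\end{abstract}

\section{Introduction}

Voice, video and control packets are useless when they are late, and a wireless link delivers them to everyone in range. It is therefore natural to ask how much traffic can be carried when it must be \emph{both} on time and secret. We answer this question for links whose receivers can talk back over a public channel.

Without deadlines, the secrecy capacity was found in \cite{Wyner,CK}, and for slow fading with known main channel gain in \cite{Gopala}. Maurer \cite{Maurer} and Ahlswede and Csisz\'ar \cite{AC} showed that, with public discussion and independent noises, a key can be generated at rate $I(X;Y|Z)$ however strong the eavesdropper is. Conveying a \emph{given} message with the help of feedback is harder, because the message and the key compete for the forward channel. Czap \emph{et al.} \cite{Czap} solved this problem for erasure channels with public state feedback. For general channels the available results are bounds \cite{Gunduz,Bassi}.

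Without secrecy, delay limited capacity was introduced in \cite{HT} and extended to broadcast channels in \cite{LG}. Khalil, Koyluoglu, El~Gamal and Youssef \cite{Khalil} imposed both constraints. They encrypted urgent packets with a one-time pad that is renewed in the background, proved this optimal at high SNR with full CSI, and left finite SNR and multiuser systems open. Gungor \emph{et al.} \cite{Gungor} then found the single-user capacity at every SNR. Their theorem, the strongest known to us, needs long blocks and a transmitter that knows the main gain exactly. Without transmitter CSI, achievable rates are given in \cite{Basciftci}.

We show that a strict deadline makes the problem with public feedback \textbf{exactly solvable}. Take any one-block code that maps a packet $W$ to an input $X$, with no regard for secrecy. It can be turned into a secret streaming scheme with the same loss probability and power whenever
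\[
I(X;Y|Z,W)\ \ge\ I(W;Z).
\]
Up to time sharing, no scheme with any memory and any discussion between blocks does better (Corollary~\ref{cor:main}). The same statement, with one inequality per user, holds when each of $K$ users must be protected from all the others. For flat fading we reduce the optimization over codes to three numbers per CSI value, for arbitrary CSI and outage probability (Theorem~\ref{thm:csi}). We also find the $K$-user region (Theorem~\ref{thm:multi}). The part of that theorem without discussion answers the multiuser question of \cite{Khalil} for a downlink with colluding users.

Several ingredients are borrowed. Pad renewal is from \cite{Khalil}, and its implementation by hashing is from \cite{Gungor}. A converse that balances generated against consumed key, the collusion model, and the use of keys shorter than the message appear for erasure channels in \cite{Czap}. Key consumption is studied for noiseless ciphers in \cite{Ho}. Reconciliation from receiver to transmitter, and the monotone quantity in our converse, are from \cite{Maurer,AC}. The Gaussian converses use the single crossing property of the minimum mean square error (MMSE) \cite{GWSV,Bustin}, and reverse hypercontractivity in the spirit of \cite{LHV}.

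Section~II describes the model. Section~III treats general channels. Sections~IV and~V treat the two fading scenarios, and Section~VI concludes.

\section{System Model}

A source (Alice) serves $K$ users in the presence of an eavesdropper (Eve). There are $N$ blocks of $n$ channel uses each. Block $t$ has a state $(S_t,\Theta_t)$, i.i.d.\ over blocks. The transmitter CSI $S_t$ is revealed to everyone before the block, and $\Theta_t$ is revealed at its end. Alice sends $X_t$ at cost $c(X_t,S_t)\ge0$. The outputs of the users and of Eve follow the law
\begin{equation}\label{eq:kernel}
p(y_1,\dots,y_K,z|x,s,\theta)=p(z|x,s,\theta)\prod_k p(y_k|x,s,\theta).
\end{equation}
Each letter stands for a whole block, so multi-antenna channels are included. Alphabets are Polish spaces, and $I(X;Y_1,\dots,Y_K,Z|S,\Theta)$ is assumed finite whenever the expected cost is. We write $Z_k=(Z,(Y_j)_{j\ne k})$ for what is seen by everyone except user $k$.

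The \emph{fading channel} is the case $X\in\mathbb{C}^n$, $c(x,s)=\|x\|^2/n$, $\Theta=(H_1,\dots,H_K)$ and
\[
Y_k=\sqrt{H_k}\,X+N_k,\qquad Z=(G,\sqrt{G}\,X+N_e),
\]
with independent $\mathcal{CN}(0,I)$ noises. The joint law of $(S,\Theta,G)$ is arbitrary, subject to $\E\log(1+G+\sum_kH_k)<\infty$. A constant $S$ means no CSI, $S=\Theta$ is main CSI, and $S=(\Theta,G)$ is full CSI.

At the start of block $t$, Alice receives packets $W_{k,t}\in\mathbb{Z}_{M_k}$, one per user. She computes $X_t$ from everything she knows. At the end of the block, user $k$ must output an estimate $\hat W_{k,t}$ from everything he has seen. After that, and before the next packets arrive, Alice and the users may exchange any finite number of public messages. Each terminal has private randomness, and there is public randomness for selecting the code.

Alice initially shares an independent uniform key $\kappa_k$ with user $k$. Its rate will vanish, and it stands for the initialization phase of \cite{Khalil}. Let $V_k$ consist of everything known to Eve and to the users $j\ne k$ after block $N$, together with the packets of those users. A code has \emph{leakage} at most $\delta$ if, for each $k$, changing the packets of user $k$ in any way changes the law of $V_k$ by at most $\delta$ in total variation.\footnote{In \cite{Khalil,Gungor}, equivocation is measured one packet at a time. Taken literally, that criterion is met by reusing one pad forever (see also \cite{Shah}). We therefore protect the stream as a whole.}

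\begin{definition}\label{def:code}
A \emph{$\delta$-code} for $(M_k,\epsilon_k)_{k\le K}$ and $\bar P$ is a code with leakage at most $\delta$ and $H(\kappa_k)\le\delta nN$ such that, for independent uniform packets,
\[
\frac1N\sum_t\Pr\{\hat W_{k,t}\ne W_{k,t}\}\le\epsilon_k+\delta,\qquad \frac1N\sum_t\E\,c(X_t,S_t)\le\bar P+\delta .
\]
The parameters are \emph{achievable} if a $\delta$-code exists for every $\delta>0$.
\end{definition}

Here the deadline $n$ is fixed. For the fading channel we also consider long blocks.

\begin{definition}\label{def:rate}
The rates $(R_1,\dots,R_K)$ are \emph{$\epsilon$-achievable} if, for every $\delta>0$ and all large $n$, there is a $\delta$-code with $M_k=\lceil e^{n(R_k-\delta)}\rceil$ and $\epsilon_k=\epsilon$. For $K=1$, the supremum of such rates is the \emph{delay limited secrecy capacity} $C(\epsilon)$.
\end{definition}

Logarithms are natural, and $h_b$ is the binary entropy. We write $[x]^+=\max\{x,0\}$, $x\wedge y=\min\{x,y\}$, $x\vee y=\max\{x,y\}$, $W_{-k}=(W_j)_{j\ne k}$ and $\ell_P(\gamma)=\log(1+\gamma P)$.

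\section{Arbitrary Channels and Deadlines}

A \emph{one-block code} has independent uniform packets $W=(W_1,\dots,W_K)$ and a public time-sharing variable $T$, independent of the packets and the state. The input $X$ is a randomized function of $(W,S,T)$. User $k$ decodes from $(Y_k,\Sigma)$, where $\Sigma=(T,S,\Theta)$. There is no key, no discussion and no secrecy requirement. The \emph{balance} of user $k$ is
\begin{align}
\Delta_k&=I(X;Y_k|Z_k,W,\Sigma)-I(W_k;Z_k|W_{-k},\Sigma)\label{eq:bal}\\
&=I(X;Y_k,Z_k|W,\Sigma)-I(X;Z_k|W_{-k},\Sigma).\label{eq:bal2}
\end{align}
The two forms agree by the chain rule. We begin with the converse, which does not use the factorization \eqref{eq:kernel}.

\begin{theorem}\label{thm:conv}
For every $\delta$-code with $\delta\le1/2$, there is a one-block code with the same time-averaged error probabilities, the same time-averaged law of $(X,S)$, and
\[
\Delta_k\ge-\delta n-\delta\log M_k-h_b(\delta)\qquad\text{for all }k.
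\]
\end{theorem}

\begin{IEEEproof}
Let the packets be independent and uniform. Let $\omega$ be Alice's private randomness together with all the initial keys. Let $T_t$ consist of the public randomness, the users' private randomness, the initial keys, and all packets, states, outputs and public messages that precede block $t$. Then $(W_t,S_t,\Theta_t)$ is independent of $(\omega,T_t)$, and $X_t$ is a function of $(\omega,T_t,W_t,S_t)$. So block $t$ is a one-block code with time-sharing variable $T_t$. Call its balances $\Delta_{k,t}$. The required code has $T=(t,T_t)$ with $t$ uniform, and it is the same code for all users.

Fix $k$ and split $T_t=(B_t,E_t)$. Here $B_t$ holds $\kappa_k$ and the private randomness and past outputs of user $k$, and $E_t$ holds the rest. We track
\[
\Phi_t=I(\omega;B_t|E_t).
\]
Each public message is a function of $E$ and of at most one of $\omega$ and $B$. Adding it to $E$ cannot increase $I(\omega;B|E)$. In particular, $\Phi_1\le H(\kappa_k)$.

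Put $E'=(E_t,W_{-k,t},S_t,\Theta_t)$ and $E''=(E',W_{k,t})$. Then $I(\omega;B_t|E'')=\Phi_t$. The input is a function of $(\omega,E'')$, so $Z_{k,t}$ is independent of $B_t$ given $(\omega,E'')$. Hence
\begin{align}
\Phi_{t+1}&\le I(\omega;B_t|E'',Z_{k,t})+I(\omega;Y_{k,t}|B_t,E'',Z_{k,t})\nonumber\\
&=\Phi_t-I(B_t;Z_{k,t}|E'')+I(X_t;Y_{k,t}|Z_{k,t},W_t,\Sigma_t),\label{eq:step}
\end{align}
where $\Sigma_t=(T_t,S_t,\Theta_t)$. All terms are finite, by induction on $t$. With $\lambda_t=I(W_{k,t};Z_{k,t}|E')$, the key consumed in block $t$ satisfies
\[
I(B_t;Z_{k,t}|E'')=I(B_t,W_{k,t};Z_{k,t}|E')-\lambda_t\ \ge\ I(W_{k,t};Z_{k,t}|W_{-k,t},\Sigma_t)-\lambda_t .
\]
So \eqref{eq:step} gives $\Phi_{t+1}\le\Phi_t+\Delta_{k,t}+\lambda_t$.

The pair $(E',Z_{k,t})$ is a function of $(V_k,W_k^{t-1})$, and $W_{k,t}$ is independent of $W_k^{t-1}$. Therefore $\lambda_t\le I(W_{k,t};V_k|W_k^{t-1})$. Summing over $t$ and using $\Phi_{N+1}\ge0$,
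\[
\sum_t\Delta_{k,t}\ge-H(\kappa_k)-I(W_k^N;V_k).
\]
Finally, the law of $W_k^N$ given $V_k$ is on average within $\delta$ of uniform. Continuity of entropy gives $I(W_k^N;V_k)\le\delta N\log M_k+h_b(\delta)$.
\end{IEEEproof}

For achievability we use a standard form of privacy amplification, with explicit constants.

\begin{lemma}\label{lem:hash}
Let $(U_t,O_t)$, $t\le L$, be i.i.d., where $U$ takes at most $e^b$ values. Let $F$ be a function of $U^L$ with at most $e^f$ values. Let $\kappa$ be independent and uniform on at least $e^{L\beta}$ values, and let $g$ be an independent, uniformly random function into a set of size $M^L$. If $\zeta>0$ and
\[
\log M+f/L+2\zeta\le H(U|O)+\beta,
\]
then $g(U^L,\kappa)$ is uniform and independent of $(O^L,F,g)$ up to total variation
\begin{equation}\label{eq:hash}
(b+2)^2/(L\zeta^2)+e^{-L\zeta/2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Since $\Pr\{-\log p(U|O)>b+x\}\le e^{-x}$, the variance of $\log p(U|O)$ is at most $(b+2)^2$. By Chebyshev's inequality, $p(U^L|O^L)\le e^{-L(H(U|O)-\zeta)}$ except on an event whose probability is at most the first term of \eqref{eq:hash}. The probability that this event fails and $(U^L,\kappa)$ is guessed from $(O^L,F)$ is at most $p_0=M^{-L}e^{-L\zeta}$. The leftover hash lemma \cite{Dodis} bounds the remaining distance by $\frac12\sqrt{M^Lp_0}$.
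\end{IEEEproof}

The next scheme differs from that of \cite{Khalil} in two ways. The used pad is not discarded, but is hashed into the next one. Also, a user renews his pad without decoding anything, so a lost packet does not disturb the renewal.

\begin{theorem}\label{thm:ach}
Fix a one-block code of finite cost and $\eta>0$. For some $N$ there is a code with leakage at most $\eta$ and $H(\kappa_k)\le N([-\Delta_k]^++\eta)$ that has the following property. In every block, and for every packet sequence, its expected cost is that of the one-block code, and its error probabilities are larger by at most $\eta$. Only the users send public messages.
\end{theorem}

\begin{IEEEproof}
Let $\zeta=\eta/8$. By monotone convergence along refining partitions, there is a finite quantization $D_k$ of $Y_k$ for which replacing $Y_k$ by $D_k$ lowers \eqref{eq:bal} by at most $\zeta$. Put
\[
U_k=(W_k,D_k),\qquad O_k=(Z_k,W_{-k},\Sigma).
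\]
By \eqref{eq:kernel}, $H(D_k|X,\Sigma)=H(D_k|X,Z_k,W,\Sigma)$. Therefore
\begin{align}
H(U_k|O_k)-H(D_k|X,\Sigma)&=H(W_k|O_k)+I(X;D_k|Z_k,W,\Sigma)\nonumber\\
&\ge\log M_k+\Delta_k-\zeta.\label{eq:ent}
\end{align}

{\bf The Scheme:} There are $\nu$ super-blocks of $L$ blocks each. Fix a packet sequence $w$, and let $w_k^s\in\mathbb{Z}_{M_k}^L$ be the packets of user $k$ in super-block $s$. At the start of that super-block, Alice and user $k$ hold a key $A_k^s\in\mathbb{Z}_{M_k}^L$. A fresh uniform mask $\Lambda_k^s$ is taken from the public randomness. Alice forms, one block at a time,
\[
C_k^s=w_k^s+A_k^s+\Lambda_k^s ,
\]
and feeds these ciphertexts to the one-block code, with a fresh $T$ in each block. User $k$ decodes his ciphertext in each block and subtracts the pad $A_k^s+\Lambda_k^s$.

At the end of the super-block, user $k$ publishes a Slepian--Wolf index $F_k$ of his sequence $D_k^L$, of rate $H(D_k|X,\Sigma)+\zeta$. Alice recovers $D_k^L$ from $(F_k,X^L,\Sigma^L)$ with error probability tending to zero as $L\to\infty$ \cite{SW}. Both then compute
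\[
A_k^{s+1}=g_k^s\big(A_k^s+\Lambda_k^s,\ D_k^L,\ \kappa_k^s\big).
\]
Here $g_k^s$ is a fresh public random function, and $\kappa_k^s$ is a fresh piece of the initial key with $\lceil e^{L\beta_k}\rceil$ values, where $\beta_k=[-\Delta_k]^++4\zeta$. The key $A_k^1$ is also a piece of the initial key. The total is at most $L\log M_k+\nu(L\beta_k+1)$ nats, which meets the claim for large $\nu$ and $L$.

Fix such a $\nu$. Let $\xi$ bound both Alice's reconstruction error and \eqref{eq:hash} for all users, so that $\xi\to0$ as $L\to\infty$.

{\bf Error Analysis:} Because of the masks, the ciphertexts of each super-block are uniform and independent of everything earlier. Each block therefore has exactly the law of the one-block code, which gives the cost. Consider the modified scheme in which Alice is handed the true sequences $D_k^L$. It coincides with the real scheme except with probability $\nu K\xi$. In it the two sides always hold the same pads, so the error probabilities are those of the one-block code.

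{\bf Secrecy Analysis:} We work with the modified scheme. Let $\Omega_s$ collect the ciphertexts, time-sharing variables, states, inputs, outputs, hash functions and pieces $\kappa_j^s$ of super-block $s$. The $\Omega_s$ are independent of each other and of the keys $A_j^1$, and their law does not depend on $w$. Moreover,
\[
A_k^{s+1}=g_k^s(C_k^s-w_k^s,\,D_k^L,\,\kappa_k^s),\qquad \Lambda_k^s=C_k^s-w_k^s-A_k^s .
\]
Fix $k$. Let $\Pi_s$ be the part of $\Omega_s$ consisting of $O_k^L$ (with ciphertexts in place of packets), $F_k$, the hash functions, and $\kappa_j^s$ for $j\ne k$. The view $V_k$ is a function of $\Pi_1,\dots,\Pi_\nu$, the masks $\Lambda_k^1,\dots,\Lambda_k^\nu$, and the first keys and the packets of the other users.

The mask $\Lambda_k^1$ is uniform and independent of all the $\Omega_s$, because $A_k^1$ is. Suppose that $\Lambda_k^1,\dots,\Lambda_k^s$ have been replaced by uniform variables independent of $(\Pi_1,\dots,\Pi_{s-1},\Omega_s,\dots,\Omega_\nu)$. The key $A_k^{s+1}$ depends only on $\Omega_s$, and subtracting $w_k^s$ is a bijection. By \eqref{eq:ent} and Lemma~\ref{lem:hash}, this key is within $\xi$ of being uniform and independent of $\Pi_s$. Hence, at a cost of $\xi$, the mask $\Lambda_k^{s+1}$ can be replaced by a uniform variable independent of the earlier masks and of $(\Pi_1,\dots,\Pi_s,\Omega_{s+1},\dots,\Omega_\nu)$.

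After all the replacements, the law of $V_k$ does not depend on $w_k$. The leakage of the real scheme is thus at most $2\nu(K+1)\xi$, which is below $\eta$ for large $L$.
\end{IEEEproof}

The two theorems together give the main result.

\begin{corollary}\label{cor:main}
For any channel \eqref{eq:kernel} and any deadline, $(M_k,\epsilon_k)_{k\le K}$ and $\bar P$ are achievable if and only if, for every $\delta>0$, some one-block code satisfies
\[
\Pr\{\hat W_k\ne W_k\}\le\epsilon_k+\delta,\qquad \E\,c(X,S)\le\bar P+\delta,\qquad \Delta_k\ge-\delta\qquad\text{for all }k.
\]
\end{corollary}

These $2K+1$ quantities are averages over $T$, so $T$ needs at most $2K+2$ values by Carath\'eodory's theorem. For finite alphabets the condition is therefore a compact finite-dimensional problem, and one may set $\delta=0$. Retransmission protocols that react to the channel state within the deadline are covered by taking $X$ to be a strategy.

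\section{Arbitrary Transmitter CSI}

We now take the fading channel with one user, whose gain is $H$. A \emph{policy} is a triple $(P,Q,r)$, with $0\le Q\le P$ and $r\ge0$, that is a possibly randomized function of $S$. Alice will send artificial noise of power $Q$, plus a codeword of power $P-Q$ that carries the packet and $r$ nats of dummy data per channel use. Put $\rho=\ell_P-\ell_Q$, a nondecreasing function, and
\[
\psi_R(u,v)=\ell_Q(u)-\ell_Q(v)+\min\{\rho(u),r\}-\min\{\rho(v),R+r\}.
\]

\begin{theorem}\label{thm:csi}
For every law of $(S,H,G)$ and every $0\le\epsilon<1$, the capacity $C(\epsilon)$ is the largest $R$ for which some policy satisfies
\begin{equation}\label{eq:csi}
\E P\le\bar P,\qquad \Pr\{\rho(H)<R+r\}\le\epsilon,\qquad \E\,\psi_R(G+H,G)\ge0 .
\end{equation}
\end{theorem}

The converse needs two lemmas. For $X\in\mathbb{C}^n$ with $\E\|X\|^2\le nP$ and side information $W$, let $Y_\gamma$ be the output at gain $\gamma$, and put
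\[
i_W(\gamma)=\tfrac1nI(X;Y_\gamma|W),\qquad m_W(\gamma)=\tfrac1n\E\|X-\E[X|Y_\gamma,W]\|^2 .
\]
We write $i$ and $m$ when there is no side information. By \cite{GSV}, $i_W(\gamma)=\int_0^\gamma m_W$. The single crossing property states that
\begin{equation}\label{eq:cross}
m_W(\gamma)=\frac{q_W(\gamma)}{1+\gamma q_W(\gamma)}\quad\text{for a nonincreasing function $q_W$ with values in }[0,P].
\end{equation}
To see this, note that $Y_{\gamma+h}$ is equivalent to $Y_\gamma$ together with an independent observation at gain $h$. Estimating the residual error linearly from the latter gives $m_W(\gamma+h)\le m_W(\gamma)/(1+hm_W(\gamma))$. So $1/m_W(\gamma)-\gamma$ is nondecreasing, and $m_W(0)\le P$.

\begin{lemma}\label{lem:ext}
Suppose that $I(W;Y_\tau)\ge nR\ge0$ for some $\tau>0$. Then there are $Q\in[0,P]$ and $r\ge0$ such that $\rho(\tau)=R+r$ and
\[
i_W(u)-i(v)\le\psi_R(u,v)\qquad\text{for all }u\ge v\ge0 .
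\]
\end{lemma}

\begin{IEEEproof}
Take $Q=q_W(\tau)$ and $d=m-m_W\ge0$. By \eqref{eq:cross}, $m\le\ell_P'$ everywhere, $m_W\ge\ell_Q'$ on $[0,\tau]$, and $m_W\le\ell_Q'$ on $[\tau,\infty)$. Thus $d\le\rho'$ on $[0,\tau]$, while $\int_0^\tau d=I(W;Y_\tau)/n\ge R$. It follows that $r=\rho(\tau)-R\ge0$ and that $\int_0^{u\wedge\tau}d\ge[\rho(u\wedge\tau)-r]^+$. Therefore
\begin{align*}
i_W(u)-i(v)&=\int_v^um-\int_0^ud\ \le\ \int_{v\wedge\tau}^{u\wedge\tau}m+\int_{v\vee\tau}^{u\vee\tau}m_W-\int_0^{u\wedge\tau}d\\
&\le\ell_Q(u)-\ell_Q(v)+\rho(u\wedge\tau)-\rho(v\wedge\tau)-[\rho(u\wedge\tau)-r]^+ .
\end{align*}
This is at most $\psi_R(u,v)$, because $\rho(v\wedge\tau)=\min\{\rho(v),R+r\}$.
\end{IEEEproof}

A code in outage may be decoded correctly only part of the time. The next lemma handles this.

\begin{lemma}\label{lem:list}
Let $W$ take $M$ values, and let $\gamma>0$ and $0<\delta<1$. Suppose that a randomized decoder recovers $W$ from $Y_\gamma$ with conditional probability at least $\delta$, given almost any value of $(W,X)$. Then
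\[
H(W|Y_{(1+\delta)\gamma})\le\delta\log M+c_\delta,
\]
where $c_\delta$ depends only on $\delta$.
\end{lemma}

\begin{IEEEproof}
We use Gaussian reverse hypercontractivity \cite{Borell,Mossel}. If $N_1,N_2$ are standard Gaussian vectors with correlation $\varrho\in(0,1)$ in each coordinate, $p=1-\varrho$, and $f_1,f_2\ge0$, then
\[
\E f_1(N_1)f_2(N_2)\ge\big(\E f_1(N_1)^p\ \E f_2(N_2)^p\big)^{1/p}.
\]
Let $\tau=(1+\delta)\gamma$, and generate $Y_\gamma$ by degrading $Y_\tau$. The two noises then have correlation $\varrho=(1+\delta)^{-1/2}$. Let $f_w(Y_\gamma)$ be the probability that the decoder outputs $w$, and let $\bar f_w(Y_\tau)=\E[f_w(Y_\gamma)|Y_\tau]$. Since $\sum_w\bar f_w\le1$, the list $\{w:\bar f_w(Y_\tau)\ge\delta^{2/p}\}$ has at most $\delta^{-2/p}$ members.

Fix $(W,X)=(w,x)$, and let $\mathcal{B}$ be the event that $w$ is not on the list. Since $f_w^p\ge f_w$,
\[
\delta^{2/p}\ge\E[1_{\mathcal B}\,f_w(Y_\gamma)]\ge(\Pr\{\mathcal B\}\,\delta)^{1/p}.
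\]
So $\Pr\{\mathcal B\}\le\delta$, and Fano's inequality for lists finishes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:csi}]
Given the gains, $(Y,Z)$ is equivalent to one observation at gain $G+H$. By \eqref{eq:bal2}, every one-block code has
\begin{equation}\label{eq:gbal}
\Delta/n=\E[\,i_W(G+H)-i(G)\,],
\end{equation}
where the functions $i_W$ and $i$ are computed conditionally on $(T,S)$.

{\bf Upper Bound:} Let $R>0$ be $\epsilon$-achievable. In this part, $o(1)$ vanishes as $n\to\infty$ and then $\delta\to0$. Theorem~\ref{thm:conv} supplies a one-block code with rate $R-o(1)$, error at most $\epsilon+\delta$, power at most $\bar P+\delta$, and $\Delta/n\ge-o(1)$.

Choose a grid $\gamma_j=(1+\delta)^j\gamma_0$ and an integer $\mu$, independent of $n$, with $\Pr\{0<H\le\gamma_0\}+\Pr\{H>\gamma_\mu\}\le\delta$. Given $(T,S)$, the gain $H$ is independent of $(W,X)$. The behavior of the user on the event $H\in(\gamma_{j-1},\gamma_j]$ can thus be simulated by a randomized decoder $\phi_j$ that sees $Y_{\gamma_j}$, draws $H$ from its conditional law, and degrades its observation.

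Let $A$ be the least $j\in\{1,\dots,\mu\}$ for which $\phi_j$ succeeds with probability at least $\delta$ given $(W,X,T,S)$. Put $A=\infty$ if there is no such $j$. When $H=0$, the success probability is at most $1/M$. Hence
\begin{equation}\label{eq:succ}
1-\epsilon-\delta\le\Pr\{A<\infty,\ H>\gamma_{A-1}\}+2\delta+1/M .
\end{equation}

We now condition on the \emph{class} $(T,S,A)$, which is independent of $(H,G)$ given $S$. Since $A$ is a function of $(W,X,T,S)$ with $\mu+1$ values, this conditioning lowers the first term of \eqref{eq:gbal} by at most $\log(\mu+1)/n$ and does not raise the second. It also lowers the entropy of $W$ by at most $\log(\mu+1)$ on average. By Markov's inequality, with probability at least $1-\delta$ the class lowers that entropy by at most $\log(\mu+1)/\delta$. Call a class \emph{good} if it has this property and $A<\infty$. In each class, let $P$ be the conditional power.

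In a good class, take $\tau=\gamma_{A+1}$. Lemma~\ref{lem:list} gives $I(W;Y_\tau)\ge nR'$, for a constant $R'=R-o(1)$ common to all classes. Lemma~\ref{lem:ext} then supplies $Q$ and $r$. In any other class, take $Q=P$ and $r=0$. There $i_W(u)-i(v)\le i(u)-i(v)\le\ell_P(u)-\ell_P(v)=\psi_{R'}(u,v)$.

This defines a policy with $\E P\le\bar P+\delta$ and $\E\psi_{R'}(G+H,G)\ge-o(1)$. Since $\gamma\rho'(\gamma)\le1$, in a good class $H>\gamma_{A-1}$ implies $\rho(H)\ge\rho(\tau)-2\delta=R'+r-2\delta$. Also, $\psi_R$ is nonincreasing in $R$. By \eqref{eq:succ}, the policy satisfies \eqref{eq:csi} at rate $R'-2\delta$, up to $o(1)$ in each constraint.

{\bf Passing to the Limit:} Allow $r\in[0,\infty]$. The laws of $(S,H,G,P,Q,r)$ are then tight, and we pass to a weak limit. The limit is again a policy. Indeed, conditional independence of $\pi=(P,Q,r)$ and $(H,G)$ given $S$ means that $\E[f(\pi)a(S)b(H,G)]=\E[f(\pi)a(S)\bar b(S)]$ for bounded continuous $f,a,b$, where $\bar b=\E[b|S]$. This identity survives, because the law of $S$ is fixed and $\bar b$ can be approximated in $L^1$ by bounded continuous functions.

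The power constraint survives by Fatou's lemma, and the outage constraint survives because the outage event is open. The function $\psi$ is continuous in all its arguments and satisfies
\begin{equation}\label{eq:psib}
\psi_R(G+H,G)\le\ell_P(G+H)-\ell_P(G)\le\log(1+H)+\log(1+P).
\end{equation}
The right side is uniformly integrable, so the third constraint survives too. Finally, replacing $(P,Q,\infty)$ by $(P,P,0)$ leaves $\psi$ unchanged and adds no outage. So \eqref{eq:csi} holds at rate $R$.

{\bf Lower Bound:} Let a policy satisfy \eqref{eq:csi}, and let $M=\lceil e^{n(R-\delta)}\rceil$ with $0<\delta<R$. Alice sends
\[
X=x(W,J)+\tilde N .
\]
The dummy index $J$ is uniform on $\lceil e^{nr}\rceil$ values, and $\tilde N\sim\mathcal{CN}(0,QI)$. The codewords have i.i.d.\ $\mathcal{CN}(0,P-Q)$ entries. The codebook and the randomization of the policy form $T$. At gain $\gamma$, such a codebook can be decoded at any rate below $\rho(\gamma)$. So the error probability is at most $\epsilon+o(1)$ as $n\to\infty$.

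Bounding Eve's information both by the power and by the size of the codebook gives
\[
i(G)\le\ell_Q(G)+\min\{\rho(G),R+r\}+O(1/n).
\]
Next, $i_W(u)=\ell_Q(u)+I(J;Y_u|W)/n$. If $r<\rho(u)$, then $J$ is decodable. Otherwise, split its range into groups of rate slightly below $\rho(u)$, and reveal the group. This does not increase the mutual information, and it makes $J$ decodable. Hence
\[
\liminf_n i_W(u)\ge\ell_Q(u)+\min\{\rho(u),r\}.
\]
By \eqref{eq:gbal} and Fatou's lemma, $\liminf_n\Delta/n\ge\E\psi_R(G+H,G)\ge0$. Theorem~\ref{thm:ach} now gives a $\delta$-code for all large $n$.
\end{IEEEproof}

The choice $Q=P$ drops the packet and devotes the block to key generation. Otherwise the noise is sent straight into the legitimate receiver, where it is the raw material of the key. The formula simplifies at high SNR.

\begin{lemma}
If $H,G>0$ almost surely and $0<\epsilon<1$, then for every kind of transmitter CSI, including none,
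\[
\lim_{\bar P\to\infty}C(\epsilon)=\frac{\E\log(1+H/G)}{1-\epsilon}.
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:psib}, $\psi_R(G+H,G)\le\log(1+H/G)$. Outside outage, $\min\{\rho(G+H),r\}=\min\{\rho(G+H),R+r\}-R$, so this bound improves by $R$. Then \eqref{eq:csi} gives $(1-\epsilon)R\le\E\log(1+H/G)$.

Conversely, let $\epsilon'<\epsilon$, $P=\bar P$ and $r=0$. Take $Q=P$ with probability $\epsilon'$, and $Q=Pe^{-R-1}$ otherwise. As $\bar P\to\infty$, the outage probability tends to $\epsilon'$. By monotone convergence, $\liminf\E\psi_R(G+H,G)\ge\E\log(1+H/G)-(1-\epsilon')R$. Let $\epsilon'\uparrow\epsilon$.
\end{IEEEproof}

For i.i.d.\ Rayleigh gains the limit is $1/(1-\epsilon)$ nats. Without discussion, even full CSI gives only $(\log2)/(1-\epsilon)$ \cite{Gungor}.

\section{Multiple Users with Main Channel CSI}

Now let $K$ be arbitrary, and let $S$ include $(H_1,\dots,H_K)$. It may carry any information about $G$. In each state, rank the users by decreasing gain, breaking ties by index. A policy is now a possibly randomized function of $S$ with values
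\[
0\le Q=P_0\le P_1\le\dots\le P_K=P .
\]
If user $k$ has rank $j$, put $\rho_k=\ell_{P_j}-\ell_{P_{j-1}}$. Let $\Gamma_k=G+\sum_{l\ne k}H_l$ be the gain of the coalition against him, and let
\[
\chi_k=\ell_Q(\Gamma_k+H_k)-\ell_Q(\Gamma_k)+[\rho_k(H_k)-\rho_k(\Gamma_k)]^+ .
\]

\begin{theorem}\label{thm:multi}
The rates $(R_1,\dots,R_K)$ are $0$-achievable if and only if some policy with $\E P\le\bar P$ satisfies, for all $k$,
\begin{equation}\label{eq:multi}
R_k\le\rho_k(H_k)\ \text{ almost surely},\qquad R_k\le\E\chi_k .
\end{equation}
If public discussion is forbidden, the same statement holds with $Q=0$.
\end{theorem}

\begin{IEEEproof}
When we condition on a state, we relabel the users so that $H_1\ge\dots\ge H_K\ge H_{K+1}:=0$. Note that $\Gamma_k<H_k$ is possible only for $k=1$.

{\bf Upper Bound:} Take the one-block code of Theorem~\ref{thm:conv} and condition on $(T,S)$. By Fano's inequality there is $e=e(T,S)\ge0$, with $\E e=o(1)$, such that
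\begin{equation}\label{eq:fano}
I(W_k;Y_\gamma\,|\,\text{any set of other packets})\ge n(R_k-e)\qquad\text{for }\gamma\ge H_k .
\end{equation}
Let $i_j,m_j,q_j$ be the functions of Section~IV with side information $(W_{j+1},\dots,W_K)$, and let $P_K$ be the conditional power. Following Bergmans \cite{Bergmans}, define $P_{j-1}$ by $i_{j-1}(H_j)=\ell_{P_{j-1}}(H_j)$. If $H_j=0$, set $P_{j-1}=P_j$. Then
\begin{equation}\label{eq:tail}
m_j\le\ell_{P_j}'\quad\text{on }[H_{j+1},\infty).
\end{equation}
If $H_{j+1}=0$, this holds because $P_j=P_K$. Otherwise \eqref{eq:cross} gives $i_j(H_{j+1})\ge\ell_{q_j(H_{j+1})}(H_{j+1})$, so $q_j(H_{j+1})\le P_j$, and \eqref{eq:tail} follows.

Integrating \eqref{eq:tail} gives $i_j(H_j)\le\ell_{P_j}(H_j)$. Since $i_{j-1}\le i_j$, we get $P_{j-1}\le P_j$. By \eqref{eq:fano},
\[
\rho_j(H_j)\ge i_j(H_j)-i_{j-1}(H_j)\ge R_j-e .
\]

Let $\Gamma^*=\Gamma_k+H_k$ be the gain of $(Y_k,Z_k)$. By \eqref{eq:bal2}, $\Delta_k/n$ is the mean of $b_k=i_0(\Gamma^*)-i_{W_{-k}}(\Gamma_k)$. If $\Gamma_k\ge H_k$, then $\Gamma_k\ge H_1$, and \eqref{eq:fano} and \eqref{eq:tail} give
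\begin{equation}\label{eq:b1}
b_k\le i_0(\Gamma^*)-i_0(\Gamma_k)-R_k+e\le\ell_Q(\Gamma^*)-\ell_Q(\Gamma_k)-R_k+e .
\end{equation}
Otherwise $k=1$ and $H_2\le\Gamma_1<H_1$, so
\begin{align}
b_1&=[i_0(\Gamma^*)-i_0(H_1)]+[i_1(H_1)-i_1(\Gamma_1)]-[i_1(H_1)-i_0(H_1)]\nonumber\\
&\le\ell_Q(\Gamma^*)-\ell_Q(H_1)+\ell_{P_1}(H_1)-\ell_{P_1}(\Gamma_1)-R_1+e .\label{eq:b2}
\end{align}
In both cases $b_k\le\chi_k-R_k+e$. So \eqref{eq:multi} holds up to errors that vanish in mean. We remove them by the limiting argument of Theorem~\ref{thm:csi}, with the ranking appended to $S$. It applies because $\chi_k\le2\ell_P(H_k)$.

{\bf Upper Bound without Discussion:} The inputs now do not depend on the outputs. Fix $k$, and couple the noises so that the weaker of $Y_k$ and $Z_k$ is a physically degraded version of the stronger, keeping the law of each. This changes no error probability, no power, and not the law of $V_k$. The proof of Theorem~\ref{thm:conv} for user $k$ applies to the coupled channel.

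The argument above then yields a policy $\pi^k$ that satisfies the first condition of \eqref{eq:multi} for all users, up to vanishing errors. It also yields \eqref{eq:b1} and \eqref{eq:b2} with $\Gamma^*=H_k\vee\Gamma_k$. Under $\pi^k$, therefore,
\[
R_k\le\E[\ell_{P_1}(H_k)-\ell_{P_1}(\Gamma_k)]^++o(1).
\]
The right side involves only states in which user $k$ is the strongest.

Build one policy as follows: in each state use $\pi^k$, where $k$ is the strongest user, and then set $Q=0$. Lowering $Q$ only enlarges $\rho_k$. The conditional mean of $P$ given $S$ is the same for every $\pi^k$, so the power constraint is kept. This policy satisfies \eqref{eq:multi} up to vanishing errors, and we pass to the limit as before.

{\bf Lower Bound:} Fix $\delta$ and a much smaller $\eta>0$. Alice adds noise of power $Q$ to $K$ codewords, drawn from independent random Gaussian codebooks of powers $P_k-P_{k-1}$. Codeword $k$ is indexed by $W_k$. Codeword $1$ is also indexed by a dummy $J$ of rate $r=[\rho_1(H_1)-R_1-\eta]^+$. Every codebook with more than one word has rate below $\rho_k(H_k)$, so successive decoding succeeds with probability tending to one.

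In each state, $J$ is decodable at gain $\Gamma_k+H_k\ge H_1$. Hence
\begin{align*}
\tfrac1nI(X;Y_k,Z_k|W)&=r+\ell_Q(\Gamma_k+H_k)-o(1),\\
\tfrac1nI(X;Z_k|W_{-k})&\le r+R_k+\ell_Q(\Gamma_k)+o(1).
\end{align*}
For $k=1$ the second quantity is also at most $\ell_{P_1}(\Gamma_1)$. So the difference is at least $\chi_k-R_k-\eta-o(1)$, and it is never below $-(\log M_k)/n$. Fatou's lemma gives $\liminf_n\Delta_k/n\ge-\eta$, and Theorem~\ref{thm:ach} applies.

{\bf Lower Bound without Discussion:} Use the same code with $Q=0$, and cap $r$ at a large constant. Run the scheme of Theorem~\ref{thm:ach} with the following change. The variable $D_k$ is user $k$'s estimate of $J$ when he is the strongest, and a constant otherwise. No index $F_k$ is sent, and Alice uses $J$ itself as her reconstruction.

When user $k$ is the strongest, the conditional entropy of $(W_k,J)$ given $O_k$ is at least $[\log M_k+nr-n\rho_k(\Gamma_k)]^+$. By Fano's inequality, replacing $J$ by its estimate costs $o(n)$. With \eqref{eq:multi}, this gives
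\[
H(U_k|O_k)\ge\log M_k-3n\eta
\]
for a large enough cap and large $n$. Apply Lemma~\ref{lem:hash} with $f=0$, $\zeta=n\eta$ and $\beta=5n\eta$. Because of the cap, $b=O(n)$, so \eqref{eq:hash} tends to zero as $L\to\infty$, uniformly in $n$.

Choose $\nu$, then $L$, and then $n$ so large that all $\nu L$ dummies are decoded correctly with probability close to one. The error and secrecy analyses of Theorem~\ref{thm:ach} are unchanged.
\end{IEEEproof}

For $K=1$ and $Q=0$, we recover the zero-outage capacity of \cite{Gungor}, which equals the upper bounds of \cite{Khalil}. For larger $K$ without discussion, a user earns key only in states where he is stronger than everyone else combined. With discussion, the single noise term earns key for all users at once, in every state.

\section{Conclusions}

With public discussion between blocks, secrecy under a strict deadline amounts to one inequality per user on an ordinary one-block code. This holds for every deadline and every channel with independent noises. For flat fading, it gives the delay limited secrecy capacity under arbitrary transmitter CSI, and the $K$-user region under main CSI. The latter was also found without discussion. Our results do not cover
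1) positive outage with partial CSI when there is no discussion, or when its rate is limited,
2) output feedback that arrives within the deadline,
3) correlated noises, or
4) users who trust each other and fear only an outside eavesdropper.

\end{document}
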